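\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The jumps of multigraph Tur\'an densities and a symmetrization in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which numbers are jumps for multigraphs with edge multiplicities at most $q$.
For $q\geq 5$ the non-jumps are $3$, a sequence $16/5,\,45/14,\,119/37,\dots$ built from Fibonacci numbers, and all numbers from its limit $(73-\sqrt5)/22$ up to $q$.
This limit is the least irrational Tur\'an density, and every number between it and $q$ is a Tur\'an density.
One step of the proof carries the symmetrization method of F\"uredi and Maleki over to a limit of weighted multigraphs.
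\end{abstract}

\section{Jumps and non-jumps for multigraphs}

R\"odl and Sidorenko~\cite{RS95} showed that the Tur\'an densities of multigraphs, unlike those of graphs, can accumulate from above.
We find all the points where this happens.

A $q$-{\em multigraph} is a finite loopless multigraph in which any two vertices $u,v$ are joined by $a(u,v)\leq q$ edges.
Given a finite or infinite family $\cF$ of multigraphs, each having an edge, let $\ex_q(n,\cF)$ be the largest number of edges in an $n$-vertex $q$-multigraph containing no member of $\cF$.
By averaging, $\ex_q(n,\cF)/\binom n2$ is non-increasing in $n$.
Its limit $\pi_q(\cF)$ is the {\em Tur\'an density} of $\cF$, and $\Pi_q\subseteq[0,q]$ denotes the set of all these limits.
Note that $\Pi_q\subseteq\Pi_{q+1}$, because one can forbid the edge of multiplicity $q+1$.
A number $\alpha\in[0,q)$ is a {\em jump} for $q$ if $\Pi_q\cap(\alpha,\alpha+c)=\emptyset$ for some $c>0$, and a {\em non-jump} otherwise.

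Every number is a jump for $q=1$ by the Erd\H os--Stone theorem~\cite{ES46}, and for $q=2$ by the work of Brown, Erd\H os, and Simonovits~\cite{BES73,BES85} and of Sidorenko~\cite{Sid93}.
The jumping constant conjecture predicted the same for all $q$; it was refuted in~\cite{RS95} for $q\geq4$.
This left the problem of determining the set of jumps.
Horn, La~Fleur, and R\"odl~\cite{HLR13} proved that every $\alpha<2$ is a jump, and that for each rational $0<r\leq 1$ the number $q-r$ is a non-jump once $q$ is large in terms of $r$ (see~\cite{Shaw25} for a recent account).
Intervals of Tur\'an densities have lately been found for hypergraphs~\cite{LP26,LL26}.
We know of no earlier interval of non-jumps for multigraphs.

The answer comes from one construction.
A $q$-{\em pattern} is a symmetric matrix $T$ with entries in $\{0,1,\dots,q\}$.
To obtain a {\em blow-up} of $T$, give each vertex of a finite set an index of $T$, and join distinct vertices of indices $i$ and $j$ by $T_{ij}$ edges.
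(Some indices may stay unused.)
A multigraph is regarded as a pattern with zero diagonal.
The {\em Lagrangian} of a real symmetric matrix is
$$\lambda(T):=\max\Big\{x^{\top}Tx:\ x_i\geq0,\ \sum x_i=1\Big\}.$$
Given reals $\sigma_0,\dots,\sigma_n$, we define a matrix $P(\sigma_0,\dots,\sigma_n)$ with indices $*,0,1,\dots,n$ as follows.
Its diagonal is $3,\sigma_0,\dots,\sigma_n$.
An off-diagonal entry is $3$, plus $1$ if one of its two indices is $0$, plus $1$ if they are consecutive integers.
So it is a path hanging from a special vertex $0$, and only the pair $\{0,1\}$ has multiplicity $5$.

Let $\theta_0:=0$ and $\theta_{j+1}:=1/(3-\theta_j)$.
These are the ratios $F_{2j}/F_{2j+2}=0,\frac13,\frac38,\frac8{21},\dots$ of Fibonacci numbers.
They increase to $\theta:=(3-\sqrt5)/2$, the smaller root of $\theta+1/\theta=3$.
Put
$$\alpha_j:=3+\frac1{5-\theta_j},\qquad \alpha^*:=3+\frac1{5-\theta}=\frac{73-\sqrt5}{22}=3.21654\dots$$
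Thus $\alpha_0=16/5$, $\alpha_1=45/14$, $\alpha_2=119/37$.
We will see that $\alpha_j$ is the Lagrangian of $P(0,\dots,0)$ with $j+1$ zeros.

\begin{theorem}\label{thm:main}
For $q\geq5$ the set of non-jumps is
$$\{3\}\cup\{\alpha_0,\alpha_1,\alpha_2,\dots\}\cup[\alpha^*,q).$$
\end{theorem}

The set $\Pi_q$ itself changes its character at $\alpha^*$.
Call a pattern {\em admissible} for $\cF$ if none of its blow-ups contains a member of $\cF$.

\begin{theorem}\label{thm:spec}
Let $q\geq5$. Then $[\alpha^*,q]\subseteq\Pi_q$.
On the other hand, if $\pi_q(\cF)<\alpha^*$, then $\pi_q(\cF)=\lambda(T)$ for an admissible $q$-pattern $T$, and this number is rational.
\end{theorem}

For $q=4$ the construction is not available, and there is no interval.

\begin{theorem}\label{thm:four}
For $q=4$ the non-jumps are $3$ and the numbers $3+1/(5-\beta)$ with $\beta\in\Pi_4\setminus\{4\}$.
All of them are rational.
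\end{theorem}

No number below $3$ is on these lists, so they account for the smaller values of $q$ too.

One step in the proofs of Theorems~\ref{thm:spec} and~\ref{thm:four} uses the weighted symmetrization of F\"uredi and Maleki~\cite{FM17}, which shrinks a support while several quantities are kept under control.
In Section~\ref{sec:sym} we adapt it to vectors with integral inner products.
In Section~\ref{sec:limit} we pass to a limit of multigraphs, and find that a non-jump below $4$ needs a class of inner multiplicity $3$.
Such classes are studied in Section~\ref{sec:three}.
Section~\ref{sec:constr} contains the constructions and completes the proofs, and Section~\ref{sec:further} lists some problems.

\section{Symmetrization with short vectors}\label{sec:sym}

Motzkin and Straus~\cite{MS65} proved Tur\'an's bound by looking at an optimal weighting of least support.
For patterns this gives the following well-known facts, cf.~\cite{BES85,Sid93}.
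We write $J$ for the all $1$ matrix, and ``semidefinite'' means positive semidefinite.

\begin{lemma}\label{lem:MS}
Let $T$ be a pattern, and let $x$ attain $\lambda=\lambda(T)$ with minimal support $K$.
Then $\lambda J-T[K]$ is semidefinite, $2T_{ij}>T_{ii}+T_{jj}$ for distinct $i,j\in K$, and $\lambda$ is rational.
\end{lemma}

\begin{proof}
We may assume $T=T[K]$. Optimality gives $Tx=\lambda{\bf 1}$.
If $z\neq0$ has coordinate sum $0$, then the value of the form at $x+tz$ is $\lambda+t^2z^\top Tz$.
Hence $z^\top Tz<0$, since otherwise we could increase $t$ until a coordinate vanishes.
Taking for $z$ the difference of two unit vectors gives the second statement.
Every vector can be written as $y=sx+z$ with $\sum z_i=0$, and then $y^\top(\lambda J-T)y=-z^\top Tz\geq0$.
Finally, $(x,\lambda)$ is the only solution of the rational linear system $Tx=\lambda{\bf 1}$, $\sum x_i=1$, because the difference $z$ of two solution vectors has $z^\top Tz=0$.
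\end{proof}

Call a multigraph $G$ {\em reduced} if any two vertices are adjacent and $\lambda(G)J-G$ is semidefinite.
By Lemma~\ref{lem:MS}, every multigraph has a reduced induced submultigraph with the same Lagrangian.

F\"uredi and Maleki showed that the support can be reduced for $d$ graphs at once.

\begin{theorem}[F\"uredi and Maleki~\cite{FM17}]\label{thm:FM}
Let $G_1,\dots,G_d$ be spanning subgraphs of a graph $G$.
Every probability vector $x$ on $V(G)$ can be replaced by a probability vector $y$ such that $y^\top G_iy\geq x^\top G_ix$ for all $i$, and the support of $y$ contains no $d+1$ independent vertices of $G$.
\end{theorem}

Their reason is that on an independent set the $d$ forms become linear, and $d$ linear conditions cannot block all the available directions.
We use the same count, with linear relations among short vectors in the role of independent vertices.

Let $Z$ be a weakly compact subset of a real Hilbert space.
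We call $Z$ {\em integral} if all the inner products $\ip uv$, $u,v\in Z$, are congruent modulo $1$.
A {\em weighting} of $Z$ is a countably supported function $x:Z\to[0,1]$ with sum $1$.
It is {\em balanced} if $\sum x_vv=0$.
Distinct points of an integral set are at distance at least $1$.
So the weak closure $Z_0$ of a countable subset, which lies in a separable subspace, is countable.
The weightings of $Z_0$ are then exactly the probability measures on the compact space $Z_0$.
They form a weak$^*$ compact convex set, on which $x\mapsto\sum x_vv$ is weakly continuous.

\begin{theorem}\label{thm:finite}
Let $Z$ be integral, and suppose that each of its points is within distance $\sqrt2$ of one of $f_1,\dots,f_d\in Z$.
If $Z$ has a balanced weighting, then it has one with finite support.
\end{theorem}

For the proof we need coordinates.
A family of vectors is {\em short} if its inner products are integers and its squared norms are $1$ or $2$.
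Its {\em components} are those of the graph joining non-orthogonal vectors.
The next lemma is the root system method of Cameron, Goethals, Seidel, and Shult~\cite{CGSS76}.

\begin{lemma}\label{lem:roots}
A connected, linearly independent short family of at least $9$, and at most countably many, vectors can be realized isometrically in some $\ell^2(I)$ by vectors of the form $\pm{\bf e}_i\pm{\bf e}_j$ and $\pm{\bf e}_i$.
Viewed as edges and loops, these form a connected graph on $I$.
If $w\in\ell^2(I)$ has an integer inner product with each of them, then all coordinates of $w$ have the same distance from $\ZZ$.
\end{lemma}

\begin{proof}
By Witt's theorem (see~\cite[Chapter~4]{CS99}), an integral lattice generated by vectors of squared norm $1$ and $2$ is the orthogonal sum of some $\ZZ^k$ and of root lattices $A_n$, $D_n$, $E_6$, $E_7$, $E_8$.
A vector of squared norm at most $2$ lies in a single summand, and hence so does a finite connected family.
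Rank at least $9$ excludes $E_6,E_7,E_8$, and the other summands consist of integer vectors.

An infinite family can be ordered so that all initial segments are connected.
If coordinates are numbered in the order of their first use, each segment has finitely many realizations, and K\"onig's lemma gives a realization of the whole family.

Let $I$ be the set of coordinates used.
Non-orthogonal vectors share a coordinate, so the graph on $I$ is connected.
Along an edge $ij$ we have $w_i\equiv\pm w_j\pmod 1$, which gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Z_0$ be the weak closure of the support of a balanced weighting.
By the Krein--Milman theorem the set of balanced weightings of $Z_0$ has an extreme point $x$.
This is our substitute for a weighting of least support. Let $Y$ be its support.
For $v\in Y$ choose $i(v)$ such that $r(v):=v-f_{i(v)}$ has squared norm at most $2$.
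The vectors $r(v)$ have integer inner products with each other and with all points of $Z$.

\begin{claim}\label{cl:count}
One can delete at most $d$ points from $Y$ so that the remaining vectors $r(v)$ are linearly independent.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:count}]
Otherwise the finitely supported functions $z$ on $Y$ with $\sum z_vr(v)=0$ form a space of dimension at least $d+1$.
So some $z\neq0$ in this space satisfies the $d$ conditions $\sum_{v:\,i(v)=i}z_v=0$, $1\leq i\leq d$.
Then $\sum z_v=0$ and $\sum z_vv=0$.
Hence both $x+tz$ and $x-tz$ are balanced weightings for small $t>0$, contradicting the choice of $x$.
\end{proof}

Let $Y'$ be the set that remains; the vectors $r(v)$, $v\in Y'$, form a short family.
Since $x$ is balanced, $w:=\sum_{v\in Y'}x_vr(v)$ is a linear combination of finitely many vectors $b_1,\dots,b_m$, namely the $f_i$ and the deleted $r(v)$.
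For a component $C$ of $Y'$, the projection of $w$ to the closed span $H_C$ of its vectors is $w_C:=\sum_{v\in C}x_vr(v)$.

\begin{claim}\label{cl:comp}
Every component $C$ is finite.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:comp}]
Suppose that $C$ is infinite, and embed $H_C$ in $\ell^2(I)$ by Lemma~\ref{lem:roots}. Then $I$ is infinite.
The coordinates of the projection of $b_l$ to $H_C$ are square summable and equally far from $\ZZ$.
So they are integers, and all but finitely many are $0$.
Thus $w_C$ has finite support.

Take a spanning tree of the graph on $I$.
At most one edge or loop is outside the tree, because by linear independence $k$ coordinates carry at most $k$ vectors.
Choose a finite subtree containing the support of $w_C$ and the ends of this extra edge or loop.
Some tree edge $r(v)$ leaves the subtree; let $I'$ be the vertex set of the branch beyond it.
Choose signs $s_i=\pm1$ for $i\in I'$ such that the functional $y\mapsto\sum_{i\in I'}s_iy_i$ vanishes on every edge inside $I'$.
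It then vanishes on $w_C$ and on all vectors of $C$ other than $r(v)$, where it is $\pm1$.
The series defining $w_C$ converges in $\ell^1(I)$, so we obtain $x_v=0$, a contradiction.
\end{proof}

By Claim~\ref{cl:comp} and linear independence, $w_C\neq0$ for every $C$.
So each component has a vector whose inner product with some $b_l$ is a non-zero integer.
By Bessel's inequality there are at most $2\sum\|b_l\|^2$ components. Hence $Y$ is finite.
\end{proof}

A second support reduction shows that semidefiniteness can be tested on small submatrices.
With an empty corner $B$ this is essentially the known fact that signed graphs of least eigenvalue at least $-2$ are defined by finitely many forbidden subgraphs, see~\cite{JP21} and the references there.

\begin{lemma}\label{lem:local}
For every real symmetric matrix $B$ there is an $N(B)$ with the following property.
Let $M=\left(\begin{smallmatrix}B&C\\C^\top&R\end{smallmatrix}\right)$ be symmetric, where $C$ and $R$ are integer matrices and the diagonal entries of $R$ are at most $2$.
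If all principal submatrices of $M$ of order at most $N(B)$ are semidefinite, then so is $M$.
\end{lemma}

\begin{proof}
Otherwise, by passing to minimal bad submatrices, we get a sequence of matrices $M$ of unbounded order which are not semidefinite, while all their proper principal submatrices are.
After replacing $B$ by a principal submatrix and taking a subsequence, all of them have the above form with the same $B$, and their orders tend to infinity.
The $2\times2$ minors show that the entries are bounded.
So we are free to move a bounded number of indices from $R$ into $B$; the new corner is again constant along a subsequence.
In particular we may assume that $B$ has order $d\geq2$.

Now $R$ is the Gram matrix of some vectors $r_i$.
For an index $t$ of $B$, the submatrix formed by $t$ and the indices of $R$ is proper.
Hence the span of the $r_i$ contains a vector $w_t$ with
\begin{equation}\label{eq:wt}
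\ip{w_t}{r_i}=M_{ti}\ \text{ for all }i,\qquad \|w_t\|^2\leq B_{tt}.
\end{equation}
The $r_i$ are linearly independent.
Indeed, by~\eqref{eq:wt} a relation among them gives a vector $z\neq0$ with $Mz=0$.
Adding a multiple of $z$ to a vector $y$ with $y^\top My<0$, we could make a coordinate vanish without changing the value, contrary to minimality.

Every component of this short family has a vector not orthogonal to some $w_t$, for otherwise $M$ is a direct sum of two proper submatrices.
By Bessel's inequality the number of components is bounded.
Pass to a subsequence in which this number is constant, and the size of each component is constant or tends to infinity.
Move the components of constant size into $B$, and choose the $w_t$ anew.
Realize the remaining components on disjoint sets of coordinates by Lemma~\ref{lem:roots}.

On the coordinate set $I$ of a component, the coordinates of $w_t$ have a common distance $\delta$ from $\ZZ$, and $|I|\delta^2\leq B_{tt}$.
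So eventually $\delta<1/2$.
Round the coordinates of $w_t$ to the nearest integers and call the result $w'_t$.
The integers $\ip{w'_t}{r_i}$ and $M_{ti}$ differ by less than $1$, so they are equal.
Also $\|w'_t\|\leq2\|w_t\|$.
Thus $B':=B-(\ip{w'_s}{w'_t})_{s,t}$ takes finitely many values, and we may assume that it is constant.
For all $y$ and $c$ we have
$$\binom yc^{\!\top}M\binom yc=y^\top B'y+\Big\|\sum_t y_tw'_t+\sum_i c_ir_i\Big\|^2 .$$
As $M$ is not semidefinite, we can fix $y$ with $y^\top B'y=-1$.
There is a constant $K$ such that $b:=\sum y_tw'_t$ always has at most $K$ non-zero coordinates, each of absolute value at most $K$.

Fix an integer $L>K^4$.
Eventually each coordinate $j$ lies in a subtree $S$ with $L$ vertices.
For each $l\in S$ the edges of $S$ span one of the vectors ${\bf e}_j\pm{\bf e}_l$.
Averaging over $l$ shows that ${\bf e}_j$ is within $L^{-1/2}$ of their span.
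Hence there is a vector $c$ with at most $KL$ non-zero entries such that $\|b+\sum c_ir_i\|\leq K^2L^{-1/2}<1$.
So $M$ has a principal submatrix of bounded order which is not semidefinite, a contradiction.
\end{proof}

\section{A limit of reduced multigraphs}\label{sec:limit}

Throughout this section and the next, $G_1,G_2,\dots$ are reduced $q$-multigraphs with $\lambda(G_n)\to\alpha$.
Fix a non-principal ultrafilter on the positive integers; ``almost all $n$'' refers to it.
Let $V$ be the ultraproduct, that is, the set of sequences $v=(v_n)$, $v_n\in V(G_n)$, where two sequences are identified if they agree for almost all $n$.
Let $a(u,v)$ be the value that $a(u_n,v_n)$ takes for almost all $n$.

Every finite part of $V$ is an induced submultigraph of almost all $G_n$.
So $\alpha-a(u,v)$ is a semidefinite kernel, and we can represent $V$ in a Hilbert space with $\ip uv=\alpha-a(u,v)$.
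Distinct vertices are adjacent and therefore get distinct vectors.
Let $X$ be the weak closure of $V$, a weakly compact set, and define $a(f,g):=\alpha-\ip fg$ for all $f,g\in X$. Then
\begin{equation}\label{eq:dist}
\|f-g\|^2=2a(f,g)-a(f,f)-a(g,g)\qquad\text{and}\qquad a(f,f)\leq\alpha .
\end{equation}
The function $a$ is weakly continuous in each variable.
Applying this to one variable after the other, we see that its values lie in $\{0,\dots,q\}$. In particular $X$ is integral.
It also follows that for every finite $Y\subseteq X$ the set
$$U(f,Y):=\{g\in X:\ a(g,y)=a(f,y)\text{ for all }y\in Y\}$$
is an open neighborhood of $f$ in $X$, so it meets $V$.

A point $f$ stands for a large clique whose edges have multiplicity $a(f,f)$.
The idea of treating a large clique as one extra vertex goes back to Hoffman~\cite{Hof77}.

\begin{lemma}\label{lem:X}
\begin{itemize}
\item[\rm(a)] For any $f_1,\dots,f_m\in X$, not necessarily distinct, there are $u_1,\dots,u_m\in V$ with $a(u_i,f_j)=a(f_i,f_j)$ for all $i,j$ and $a(u_i,u_j)=a(f_i,f_j)$ for $i\neq j$.
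\item[\rm(b)] $X$ has a balanced weighting.
\item[\rm(c)] If a finite set $Y\subseteq X$ has a balanced weighting, then the pattern $T=(a(f,g))_{f,g\in Y}$ has $\lambda(T)=\alpha$. Each blow-up of $T$ is a blow-up of some $G_n$.
\item[\rm(d)] If $Z\subseteq X$ is weakly closed and $a(f,f)\leq2$ for all $f\in Z$, then $Z$ is covered by finitely many closed balls of radius $\sqrt2$ with centers in $Z$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $u_i\in V\cap U(f_i,\{f_1,\dots,f_m,u_1,\dots,u_{i-1}\})$ successively.

(b) Fix $m$, and draw $m$ vertices of $G_n$ independently according to an optimal weighting.
The sum of the multiplicities over all ordered pairs has expectation $m(m-1)\lambda(G_n)$.
Choosing an outcome at least this large for each $n$, we get $u_1,\dots,u_m\in V$ with $\sum_{i,j}a(u_i,u_j)\geq m(m-1)\alpha$.
In other words, $\|\frac1m\sum u_i\|^2\leq\alpha/m$.
Let $Z_0$ be the weak closure of all the points obtained for $m=1,2,\dots$
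These averages are weightings of $Z_0$, and any cluster point of them is balanced.

(c) For every weighting $y$ of $Y$ we have $y^\top Ty=\alpha-\|\sum y_ff\|^2$. The second statement follows from~(a).

(d) If $g\in U(f,\{f\})$, then~\eqref{eq:dist} gives $\|f-g\|^2=a(f,f)-a(g,g)\leq2$.
Finitely many of these neighborhoods, with $f\in Z$, cover $Z$.
\end{proof}

\begin{lemma}\label{lem:tame}
Suppose that $a(f,f)\leq2$ for all $f\in X$.
Then $X$ has a finitely supported balanced weighting, and $\lambda(G_n)\leq\alpha$ for almost all $n$.
\end{lemma}

\begin{proof}
Take centers $f_1,\dots,f_d$ as in Lemma~\ref{lem:X}(d).
The first statement follows from Lemma~\ref{lem:X}(b) and Theorem~\ref{thm:finite}.
For the second, we attach the centers to the finite multigraphs.

Fix a center $f$, and apply Lemma~\ref{lem:X}(a) to $4q+1$ copies of it, obtaining $u^1,\dots,u^{4q+1}\in V$.
The vectors $u^i-f$ are pairwise orthogonal and have squared norm $a(f,f)\leq2$.
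For every $v\in V$ Bessel's inequality gives
$$\sum_i\big(a(v,u^i)-a(v,f)\big)^2\leq2\|v\|^2\leq2q .$$
So $a(v,f)$ is the median of the $4q+1$ integers $a(v,u^i)$.
For a vertex $w$ of $G_n$, {\em define} $a(w,f)$ as the median of the numbers $a(w,u^i_n)$.
Then for each $v\in V$ we have $a(v_n,f)=a(v,f)$ for almost all $n$.

Let $M_n$ be the matrix with entries $\alpha-a(\cdot,\cdot)$ on the disjoint union of $\{f_1,\dots,f_d\}$ and $V(G_n)$.
Let $B$ be the Gram matrix of the centers and $N:=N(B)$.
For almost all $n$ the following hold.
\begin{itemize}
\item[(i)] Every $w\in V(G_n)$ has a center $f=f(w)$ with $2a(w,f)-a(f,f)\leq2$.
\item[(ii)] The centers together with any $N$ or fewer vertices of $G_n$ give a semidefinite principal submatrix of $M_n$.
\end{itemize}
Indeed, vertices violating (i) for almost all $n$ would define a point of $V$ outside all the balls.
Vertices violating (ii) would define finitely many points of $X$ whose Gram matrix is not semidefinite.

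Change the basis by replacing the unit vector ${\bf e}_w$ of each vertex with ${\bf e}_w-{\bf e}_{f(w)}$.
This cancels $\alpha$ in all entries outside the corner $B$.
By (i) and (ii) the new matrix satisfies the conditions of Lemma~\ref{lem:local}.
Hence $M_n$ is semidefinite, and so is its submatrix $\alpha J-G_n$.
This gives $\lambda(G_n)\leq\alpha$.
\end{proof}

\section{Classes of inner multiplicity three}\label{sec:three}

We turn to the case when some $e\in X$ has $a(e,e)=3$.
The next lemma explains the Fibonacci numbers.

\begin{lemma}\label{lem:path}
Let $Y$ be a set of vectors with integer inner products and squared norms at most $3$.
Let $t=\sum_{v\in Y}c_vv$, where the $c_v\geq0$ are summable.
Suppose that $\ip tv\in\ZZ$ for all $v\in Y$, and that $\|t\|^2<\theta$.
Then $\|t\|^2=\theta_j$ for some $j$, and $t=\sum c'_vv$ for a finitely supported $c'$ with $0\leq c'\leq c$.
\end{lemma}

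\begin{proof}
Let $s:=\|t\|^2$. The case $s=0$ is clear, so let $0<s<\theta<2/5$.
By the Cauchy--Schwarz inequality, any vector $w$ with $\ip tw\neq0$ has $\|w\|^2>\frac52\ip tw^2$.
For $w\in Y$ this forces $\ip tw=\pm1$ and $\|w\|^2=3$.
Two distinct vectors of $Y\cup(-Y)$ cannot both have inner product $1$ with $t$.
Indeed, their mutual inner product would be at most $2$, so their midpoint would have squared norm at most $5/2$.

Since $s=\sum c_w\ip tw>0$, there is a $v\in Y$ with $\ip tv=1$.
We have shown that $t$ is orthogonal to $Y':=Y\setminus\{v,-v\}$, so $s=c_v-c_{-v}$, where $c_{-v}=0$ if $-v\notin Y$.
Therefore
\begin{equation}\label{eq:step}
t=s(v+t'),\qquad\text{where}\quad t':=\frac1s\sum_{w\in Y'}c_ww .
\end{equation}
For $w\in Y'$ we get $\ip{t'}w=-\ip vw\in\ZZ$.
As $t$ and $t'$ are orthogonal and $v=t/s-t'$, we have $\|t'\|^2=3-1/s<s$.
So $Y'$ and $t'$ satisfy the assumptions again, and we can repeat the step.

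The process must reach the zero vector.
Otherwise the squared norms form a decreasing sequence in $[1/3,\theta)$, and its limit is a root of $s+1/s=3$ smaller than $\theta$.
If it takes $j$ steps, then $s=\theta_j$.
Each application of~\eqref{eq:step} uses one new vector of $Y$, with at most its original coefficient, and this gives $c'$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\alpha<\alpha^*$ and $a(e,e)=3$ for some $e\in X$, then $\alpha\in\{3,\alpha_0,\alpha_1,\dots\}$, and $X$ has a finitely supported balanced weighting.
\end{lemma}

\begin{proof}
Put $z:=-e$ and $\tau:=\|z\|^2=\alpha-3$.
If $\tau=0$, then $e=0$ and we put all the weight on $e$.
So let $0<\tau<\alpha^*-3<2/9$.

The vectors $\tilde v:=v-e$, $v\in X$, have integer inner products.
Moreover $\varphi(v):=\ip z{\tilde v}=a(e,v)-3$ is an integer, and by~\eqref{eq:dist}
$$\frac{\varphi(v)^2}{\tau}\leq\|\tilde v\|^2\leq2\varphi(v)+3 .$$
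As $1/\tau>9/2$, either $\varphi(v)=0$ and $\|\tilde v\|^2\leq3$, or $\varphi(v)=1$ and $\|\tilde v\|^2=5$.
There is at most one point of the second kind.
Indeed, the midpoint of two such vectors would have inner product $1$ with $z$ and squared norm at most $9/2$.

Take a balanced weighting $x$ of $X$, so that $z=\sum x_v\tilde v$ and $\tau=\sum x_v\varphi(v)$.
It follows that there is a point $u$ of the second kind, and $x_u=\tau$. Thus
$$z=\tau(\tilde u+t),\qquad\text{where}\quad t:=\frac1\tau\sum_{v\neq u}x_v\tilde v .$$
For $v\neq u$ we have $\ip t{\tilde v}=-\ip{\tilde u}{\tilde v}\in\ZZ$.
Since $z$ is orthogonal to $t$, we also have $\|t\|^2=5-1/\tau<\theta$.
By Lemma~\ref{lem:path}, $5-1/\tau=\theta_j$ for some $j$, that is, $\alpha=\alpha_j$.
The same lemma gives $z=\sum x'_v\tilde v$ with a finitely supported $0\leq x'\leq x$.
Add the missing weight to $e$. As $\tilde e=0$, the result is a balanced weighting.
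\end{proof}

For $q=4$ the point $e$ splits off from the rest.

\begin{lemma}\label{lem:split}
Let $q=4$ and $\alpha<4$, and suppose that $a(e,e)=3$ for some $e\in X$.
Then there is a finite set $Y\subseteq X$ which contains $e$, has a balanced weighting, and satisfies $a(e,v)=4$ for all $v\in Y\setminus\{e\}$.
\end{lemma}

\begin{proof}
Put $\gamma:=4-\alpha$, and add one coordinate by setting $\hat v:=(v,\sqrt\gamma)$ and $z:=(0,\sqrt\gamma)$.
Then $\ip{\hat u}{\hat v}=4-a(u,v)$ is a non-negative integer, and $\ip z{\hat v}=\gamma$ for all $v$.
Let $E:=\{f\in X: a(f,f)=3\}$.
The vectors $\hat f$, $f\in E$, are distinct unit vectors, hence pairwise orthogonal.
By Bessel's inequality applied to $z$, the set $E$ is finite.

Let $x$ be a balanced weighting, so $z=\sum x_v\hat v$, and let $f\in E$.
Put $S:=\{v:\ip{\hat v}{\hat f}\geq1\}$, $s:=\sum_{v\in S}x_v$, and $z_S:=\sum_{v\in S}x_v\hat v$.
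Then $s\leq\ip{z_S}{\hat f}=\gamma$.
Since all inner products are non-negative,
$$\gamma^2=\ip{z_S}{\hat f}^2\leq\|z_S\|^2\leq\ip{z_S}z=\gamma s\leq\gamma^2 .$$
Equality holds throughout, so $s=\gamma$ and $z_S=s\hat f$.
Therefore $x$ stays balanced if all the weight of $S$ is moved to $f$.

Do this for each $f\in E$ in turn.
We arrive at a balanced weighting of $E\cup X'$, where $X':=\{v\in X:a(v,f)=4\text{ for all }f\in E\}$.
The set $X'$ is weakly closed and disjoint from $E$, so $a(v,v)\leq2$ on $X'$ by~\eqref{eq:dist}.
By Lemma~\ref{lem:X}(d), Theorem~\ref{thm:finite} applies to $E\cup X'$.
Let $Y$ consist of $e$ and the finite support that it provides.
\end{proof}

\section{An interval of densities}\label{sec:constr}

We first recall how Tur\'an densities are related to Lagrangians. This is due to Brown and Simonovits~\cite{BS84}.

\begin{lemma}\label{lem:BS}
The density $\pi_q(\cF)$ is the supremum of $\lambda(T)$ over the admissible $q$-patterns, and reduced multigraphs suffice here.
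Conversely, the supremum of the Lagrangians of any non-empty set of $q$-patterns belongs to $\Pi_q$.
\end{lemma}

\begin{proof}
The largest $n$-vertex blow-up of $T$ has $(\lambda(T)+o(1))\binom n2$ edges.
So $\pi:=\pi_q(\cF)$ is at least the supremum.
This also gives the converse statement: forbid all multigraphs not contained in a blow-up of one of the given patterns.

Now fix $m\geq2$.
In an extremal multigraph $H_n$ the $m$-sets have average density at least $\pi$, so a fixed positive proportion of them have density at least $\pi-1/m$.
Hence some $m$-vertex multigraph $G$ of at least this density has $\Omega(n^m)$ copies in $H_n$ for infinitely many $n$.
By a theorem of Erd\H os~\cite{Erd64}, an $m$-uniform hypergraph of positive density contains arbitrarily large complete $m$-partite hypergraphs once $n$ is large.
Applied to the copies of $G$ that respect a random partition into $m$ labeled classes, it shows that every blow-up of $G$ lies in some $H_n$.
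So $G$ is admissible, and $\lambda(G)\geq(\pi-1/m)(1-1/m)$.
Finally, pass to a reduced submultigraph of $G$.
\end{proof}

In particular, $\Pi_q$ is closed under suprema. It is also closed under the following substitution.
\begin{equation}\label{eq:sub}
\parbox{0.8\textwidth}{If a symmetric matrix $T$ has its off-diagonal entries in $\{0,\dots,q\}$ and its diagonal entries in $\Pi_q$, then $\lambda(T)\in\Pi_q$.}
\end{equation}
Indeed, if $T_{ii}$ is the Lagrangian of a pattern, then replacing the index $i$ by that pattern does not change $\lambda(T)$.
The general case follows by taking suprema.
For two indices and $\beta,\gamma<c$ one computes
\begin{equation}\label{eq:join}
\frac1{c-\delta}=\frac1{c-\beta}+\frac1{c-\gamma},\qquad\text{where}\quad\delta:=\lambda\begin{pmatrix}\beta&c\\c&\gamma\end{pmatrix}.
\end{equation}

The next fact goes back to R\"odl and Sidorenko~\cite{RS95}. We include a proof for completeness.

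\begin{lemma}\label{lem:RS}
The number $3$ is a non-jump for every $q\geq4$.
\end{lemma}

\begin{proof}
Subdivide once each edge of a $5$-regular graph of girth greater than $m$, and let $A$ be the adjacency matrix of the result.
The $4$-multigraph $G:=3(J-I)+A$ satisfies $x^\top Gx=3+x^\top Ax-3\|x\|^2$ for probability vectors $x$.
The matrix $A$ has a positive eigenvector with eigenvalue $\sqrt{10}$, so $\lambda(G)>3$.

If $x$ has at most $m$ non-zero entries, then its support induces a forest in the subdivided graph. Root each tree.
For a parent $u$ and a child $v$, bound $2x_ux_v$ by $x_u^2/2+2x_v^2$ if $u$ is an original vertex, and by $x_u^2+x_v^2$ otherwise.
Each square gets a total coefficient of at most $3$, so $x^\top Gx\leq3$.
Apply this to the empirical distribution of $m$ independent samples from an optimal weighting.
Taking expectations gives $(1-1/m)\lambda(G)\leq3$.
So $\Pi_4$ meets $(3,3m/(m-1)]$ for every $m\geq2$.
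\end{proof}

Next we compute the form of $P=P(\sigma_0,\dots,\sigma_n)$.
Suppose that $t_0,\dots,t_n>0$ and $t_{n+1}\geq0$ satisfy
\begin{equation}\label{eq:rec}
\frac1{t_0}+t_1=5-\sigma_0,\qquad\frac1{t_i}+t_{i+1}=3-\sigma_i\quad(1\leq i\leq n).
\end{equation}
For a probability vector $y=(y_*,y_0,\dots,y_n)$, with the convention $y_{-1}:=1$, we have
\begin{align}
y^\top Py&=3+2y_0(1-y_0)-\sum_{i=0}^n(3-\sigma_i)y_i^2+2\sum_{i=1}^ny_{i-1}y_i\notag\\
&=3+t_0-\sum_{i=0}^n\frac{(y_i-t_iy_{i-1})^2}{t_i}-t_{n+1}y_n^2 .\label{eq:squares}
\end{align}
The sum of squares vanishes for $y_i=t_0t_1\cdots t_i$.
This choice is allowed if these products add up to at most $1$; the remaining weight goes to $*$.

\begin{lemma}\label{lem:fib}
Each $\alpha_j$ is a non-jump for every $q\geq5$.
\end{lemma}

\begin{proof}
Take $n=j$, all $\sigma_i=0$, $t_0=\alpha_j-3$, and $t_i=\theta_{j+1-i}$ for $1\leq i\leq j+1$.
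Then~\eqref{eq:rec} holds and $t_{n+1}=0$.
Since $t_0<1/4$ and every $t_i<1/2$, the products add up to less than $1/2$.
By~\eqref{eq:squares}, $\lambda(P)=\alpha_j$ is attained with $y_*>0$.
Now replace the diagonal entry at $*$ by a number $3+\varepsilon\in\Pi_4$, where $\varepsilon>0$ can be arbitrarily small by Lemma~\ref{lem:RS}.
The new Lagrangian lies in $(\alpha_j,\alpha_j+\varepsilon]$, and it belongs to $\Pi_5$ by~\eqref{eq:sub}.
\end{proof}

Beyond $\alpha^*$ we choose the $\sigma_i$ greedily, as the digits of a continued fraction.
This follows the way Shearer~\cite{She89} built caterpillars with a prescribed limit of spectral radii.
Here we must in addition keep the total weight of the path at most $1$.

\begin{lemma}\label{lem:interval}
$[\alpha^*,37/11]\subseteq\Pi_5$.
\end{lemma}

\begin{proof}
Our digits are $D:=\{0,\frac12,\frac34,1,\frac54,\frac32,\frac74\}$.
They belong to $\Pi_2$ by~\eqref{eq:sub}, since~\eqref{eq:join} with $\gamma=\beta$ gives $\delta=(\beta+c)/2$, and every digit is reached from $0$ by such steps with $c\in\{1,2\}$.

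Given $\alpha\in[\alpha^*,37/11]$, put $t_0:=\alpha-3\leq4/11$ and $s_0:=5-1/t_0\in[\theta,9/4]$.
Suppose that $s_i\in[\theta,\theta+2)$ has been defined.
Let $\sigma_i$ be the largest digit not exceeding $s_i-\theta$, and set
$$t_{i+1}:=s_i-\sigma_i,\qquad s_{i+1}:=3-1/t_{i+1}.$$
Then $\theta\leq t_{i+1}<\theta+1/2<9/10$. So $s_{i+1}\in[\theta,2)$ and the process continues.
The equations~\eqref{eq:rec} hold for every $n$. We also note the following.
\begin{itemize}
\item If $\sigma_i>0$, then $t_{i+1}<\theta+1/4<7/11$.
\item If $\sigma_i=0$, then $s_i<1$. Hence $t_i<1/2$, and for $i=0$ even $t_0<1/4$.
\end{itemize}

Fix $n$, and put $m_{n+1}:=0$ and $m_i:=t_i(1+m_{i+1})$, so that $m_0=\sum_{i=0}^nt_0\cdots t_i$.
We show by downward induction that $m_i\leq5/2$, and that $m_i\leq7/4$ whenever $t_i\leq7/11$.
If $\sigma_i>0$, then $m_{i+1}\leq7/4$, so $m_i\leq\frac{11}4t_i$, which gives both bounds.
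If $\sigma_i=0$, then $m_i\leq\frac72t_i<7/4$.
For $i=0$ the same two estimates give $m_0\leq\frac{11}4\cdot\frac4{11}=1$ and $m_0<\frac72\cdot\frac14<1$, respectively.

So the choice $y_i=t_0\cdots t_i$ is allowed in~\eqref{eq:squares}, and
$$\alpha-(9/10)^{2n}\leq\lambda\big(P(\sigma_0,\dots,\sigma_n)\big)\leq\alpha .$$
These Lagrangians belong to $\Pi_5$ by~\eqref{eq:sub}, and so does their supremum $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
For an integer $4\leq c\leq q$ let $S_c:=\{1/(c-\beta):\beta\in\Pi_q,\ \beta<c\}$.
By~\eqref{eq:sub} and~\eqref{eq:join} with $\gamma=0$, this set is closed under adding $1/c$.
By Lemma~\ref{lem:interval}, $S_4$ contains the interval from $1/(4-\alpha^*)<9/7$ to $11/7$, which is longer than $1/4$.
Hence $[\alpha^*,4)\subseteq\Pi_q$.
If $c\geq5$ and $[\alpha^*,c-1)\subseteq\Pi_q$, then $S_c\supseteq[2/3,1)$.
Hence $S_c\supseteq[2/3,\infty)$, and $[\alpha^*,c)\subseteq\Pi_q$.
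By induction, and since $q=\pi_q(\emptyset)$, we get $[\alpha^*,q]\subseteq\Pi_q$.

Now let $\alpha:=\pi_q(\cF)<\alpha^*$.
By Lemma~\ref{lem:BS} there are admissible reduced multigraphs $G_n$ with $\lambda(G_n)\to\alpha$.
In their limit $X$ all $a(f,f)\leq3$, by~\eqref{eq:dist}.
So either Lemma~\ref{lem:tame} or Lemma~\ref{lem:small} gives a finitely supported balanced weighting.
Lemma~\ref{lem:X}(c) turns it into an admissible pattern with Lagrangian $\alpha$, and $\alpha$ is rational by Lemma~\ref{lem:MS}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:four}]
The numbers listed in Theorem~\ref{thm:main} are non-jumps by Lemmas~\ref{lem:RS} and~\ref{lem:fib} and Theorem~\ref{thm:spec}.
For Theorem~\ref{thm:four}, take $c=4$ and $\beta\in\Pi_4\setminus\{4\}$ in~\eqref{eq:join}.
Then $\delta$ is a continuous, strictly increasing function of $\gamma$, equal to $3+1/(5-\beta)$ at $\gamma=3$.
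By Lemma~\ref{lem:RS} and~\eqref{eq:sub}, this value is a non-jump for $q=4$, and so is $3$.

Conversely, let $\alpha<4$ be a non-jump for some $q\geq4$.
By Lemma~\ref{lem:BS} there are reduced $q$-multigraphs with $\lambda(G_n)>\alpha$ and $\lambda(G_n)\to\alpha$.
By Lemma~\ref{lem:tame} their limit $X$ has a point $e$ with $a(e,e)\geq3$, and~\eqref{eq:dist} gives $a(e,e)=3$.

If $\alpha<\alpha^*$, then $\alpha\in\{3,\alpha_0,\alpha_1,\dots\}$ by Lemma~\ref{lem:small}. This proves Theorem~\ref{thm:main}.

If $q=4$, take the set $Y$ from Lemma~\ref{lem:split}.
Its pattern has Lagrangian $\alpha$ by Lemma~\ref{lem:X}(c), so $\alpha$ is rational.
If $Y=\{e\}$, then $\alpha=3$.
Otherwise the pattern of $Y\setminus\{e\}$ has a Lagrangian $\beta\in\Pi_4$ with $\beta\leq\alpha<4$.
Now~\eqref{eq:join} with $c=4$ and $\gamma=3$ gives $\alpha=3+1/(5-\beta)$.
\end{proof}

\section{Further problems, finite families and digraphs}\label{sec:further}

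Theorem~\ref{thm:main} has the same shape as the results of Hoffman~\cite{Hof72} and Shearer~\cite{She89}, by which the limit points of the spectral radii of graphs form an increasing sequence followed by the half-line starting at $\sqrt{2+\sqrt5}$.
Our proof uses compactness and gives no information about the length of a jump.

\begin{problem}
Given a rational jump $\alpha\in(3,\alpha^*)$, find an explicit lower bound for the distance from $\alpha$ to the next Tur\'an density.
\end{problem}

Only countably many points of $[\alpha^*,q]$ are densities of finite families, and it would be interesting to know which algebraic numbers are among them.

\medskip\noindent
{\it A remark on finite families.}\quad
The jumps do not change if only finite families are allowed.
Indeed, let $\cF_m$ consist of the $q$-multigraphs in $\cF$ with at most $m$ vertices.
Then $\pi_q(\cF)\leq\pi_q(\cF_m)\leq\ex_q(m,\cF)/\binom m2$, so $\pi_q(\cF_m)\to\pi_q(\cF)$.
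In particular, for $q\geq5$ the densities of finite families are dense in $[\alpha^*,q]$.
It also follows that $\pi_q(\cF)=\pi_q(\cF_m)$ for large $m$ whenever $\pi_q(\cF)$ is a jump.

\medskip\noindent
{\it A remark on digraphs.}\quad
Consider loopless digraphs with at most $p$ parallel arcs in each direction, and divide the number of arcs by $\binom n2$.
The proof of Lemma~\ref{lem:BS} shows that each Tur\'an density is a supremum of Lagrangians of underlying $2p$-multigraphs.
Conversely, one can forbid all digraphs whose underlying multigraph contains a member of a given family.
So the set of densities is $\Pi_{2p}$, and Theorems~\ref{thm:main} and~\ref{thm:four} determine the jumps for digraphs as well.

\end{document}
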